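\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dim}{\mathrm{Dim}_{\mathbb{H}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deep valleys with white noise potential]{Deep Valleys and the Exact Lower Tail of the Parabolic Anderson Model with White Noise Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the renormalized solution of
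\[
\partial_t u=\tfrac12\Delta u+u\,\xi,\qquad u(0,\cdot)\equiv1,
\]
can be, where $\xi$ is time-independent white noise on $\R^d$ and $d\in\{1,2,3\}$. As $s/t\to\infty$, with $t$ bounded away from zero,
\[
\log\P\big(u(t,0)\le e^{-s}\big)\sim-\kappa_d\,s^{2+d/2}\,t^{d/2-2}.
\]
The constant solves a problem in classical mechanics, and we find $\kappa_1=16\sqrt2/(15\pi)$ and $\kappa_2=\pi/9$. We identify the shape of the noise conditioned on this event. We also obtain the almost sure asymptotics of the spatial minimum and show that the valleys are macroscopically multifractal. The only input from the theory of singular SPDEs is the locally uniform convergence of the mollified solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be Gaussian white noise on $\R^d$ with $d\in\{1,2,3\}$. This paper concerns the parabolic Anderson model (PAM)
\begin{equation}\label{eq:PAM}
\begin{cases}
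\partial_t u(t,x)=\frac12\Delta u(t,x)+u(t,x)\xi(x), & t>0,\ x\in\R^d,\\
u(0,x)=1, & x\in\R^d.
\end{cases}
\end{equation}
For $d=2,3$ the product $u\xi$ has to be renormalized. The solution on the whole space was constructed by Hairer and Labb\'e \cite{HL15,HL18}.

Large values of $u$ are governed by the top of the spectrum of the Anderson Hamiltonian $\frac12\Delta+\xi$, whose asymptotics are known from \cite{Lab19,CvZ21,HsL23}. Through this link, \cite{KPZ22} found the long time growth of the solution for $d=2$. For $d=2,3$ and large fixed $t$, \cite{GY23} showed that the peaks of $\log u(t,\cdot)$ at distance $L$ have height of order $(\log L)^{2/(4-d)}$ and form a macroscopic multifractal.

Our subject is the opposite extreme. One favourable island can create a peak, but a deep valley requires every route out of a large region to be expensive. We show that the cost of arranging this is given by a problem in classical mechanics. For a bounded continuous $V\ge0$, let
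\[
\A(V):=\inf_{\gamma(0)=0}\int_0^1\Big(\tfrac12|\dot\gamma(\sigma)|^2+V(\gamma(\sigma))\Big)d\sigma
\]
be the least action of a path leaving the origin. Writing $\|\cdot\|$ for the norm of $L^2(\R^d)$, define
\begin{equation}\label{eq:kappa}
\mathcal C:=\{V\in C_c^\infty(\R^d):V\ge0,\ \A(V)\ge1\},\qquad \kappa_d:=\tfrac12\inf_{V\in\mathcal C}\|V\|^2 .
\end{equation}
The set $\mathcal C$ is convex, so its closure in $L^2$ has a unique element $V_*$ of least norm. We will see that $0<\kappa_d<\infty$.

For $t,\alpha>0$, the valleys of depth $\alpha$ are the points of
\[
\V_t(\alpha):=\big\{x\in\R^d:\ |x|\ge e,\ \log u(t,x)\le-\alpha(\log|x|)^{2/(4+d)}\big\}.
\]
Our first result locates the deepest valleys and gives the Barlow--Taylor macroscopic Hausdorff dimension $\Dim$ of these sets (see Definition~\ref{def:dim}).

\begin{theorem}\label{thm:valleys}
For every $t>0$ and $\alpha>0$, almost surely,
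\begin{itemize}
\item[(a)] $\displaystyle\Dim[\V_t(\alpha)]=\max\big\{d-\kappa_d\,t^{d/2-2}\alpha^{2+d/2},\,0\big\}$;
\item[(b)] $\displaystyle\lim_{L\to\infty}\frac{\min_{|x|\le L}\log u(t,x)}{(\log L)^{2/(4+d)}}=-\Big(\frac d{\kappa_d}\Big)^{2/(4+d)}t^{(4-d)/(4+d)}$.
\end{itemize}
\end{theorem}

Behind Theorem~\ref{thm:valleys} is an exact estimate of the lower tail, which is our main result. Given $s,t>0$ and $f\in L^2(\R^d)$, set
\begin{equation}\label{eq:scales}
\mu:=\frac st,\qquad R:=\sqrt{st},\qquad N:=\mu^2R^d=s^{2+d/2}t^{d/2-2},\qquad f^R:=\mu f(\cdot/R).
\end{equation}
Then $\|f^R\|=\sqrt N\|f\|$. The rescaled noise $\hat\xi=\mu^{-1}\xi(R\,\cdot)$ is defined by $\hat\xi(\phi):=\xi(\phi^R)/N$.

\begin{theorem}\label{thm:tail}
Fix $t_0>0$. The following hold as $s/t\to\infty$, uniformly in $t\ge t_0$.
\begin{itemize}
\item[(a)] Both $\log\P\big(u(t,0)\le e^{-s}\big)$ and $\log\P\big(\min_{x\in[-1,1]^d}u(t,x)\le e^{-s}\big)$ are equal to
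\[
-(\kappa_d+o(1))\,s^{2+d/2}\,t^{d/2-2}.
\]
\item[(b)] Conditionally on $\{u(t,0)\le e^{-s}\}$, we have $\hat\xi(\phi)\to-\langle V_*,\phi\rangle$ in probability for every $\phi\in L^2(\R^d)$.
\end{itemize}
\end{theorem}

In dimensions one and two the variational problem can be solved.

\begin{theorem}\label{thm:explicit}
For $d=1$ we have $V_*(x)=(1-\pi^2x^2/8)_+$ and $\kappa_1=\frac{16\sqrt2}{15\pi}$. For $d=2$ we have $\kappa_2=\frac\pi9$, and $\{V_*>v\}$ is the centred disc of radius
\begin{equation}\label{eq:r2}
r(v)=\frac{3}{\sqrt2\,\pi v}\int_0^{v\wedge\frac23}\sqrt{\frac{E(\frac23-E)}{v-E}}\,dE,\qquad v>0 .
\end{equation}
\end{theorem}

In the plane, then,
\[
\log\P\big(u(t,0)\le e^{-s}\big)\sim-\frac{\pi s^3}{9t},\qquad
\min_{|x|\le L}\log u(t,x)\sim-\Big(\frac{18\,t\log L}{\pi}\Big)^{1/3}.
\]
The optimal planar potential is supported in the disc of radius $\sqrt3/2$ and blows up like $|x|^{-2/3}$ at the origin.

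\begin{remark}
By Theorem~\ref{thm:tail}, $u(t,x)$ has negative moments of all orders. By comparison, Theorems~\ref{thm:valleys} and~\ref{thm:tail} extend to initial data bounded between two positive constants. They do not depend on the finite part of the renormalization constant, which only multiplies $u$ by a factor $e^{ct}$. We have no closed form for $\kappa_3$, and we do not determine the rate when $s/t$ stays bounded.
\end{remark}

Lower tails have mainly been studied for noise that varies in time. A bound of the form $e^{-cs^2}$ follows from Talagrand's concentration method \cite{CH02,MF14}. Hu and L\^e \cite{HuL22} obtained upper bounds on the left tail for a general class of Gaussian noises, with the Wick product. For space-time white noise on the line, the exponent $5/2$ was predicted by the optimal fluctuation method \cite{KK07}, and sharp estimates for the narrow wedge solution were proved in \cite{CG20} from an exact formula. For flat data, Pu \cite{Pu26} recently determined the left tail and the $(\log L)^{2/5}$ asymptotics of the spatial minimum; this is the closest analogue of our results. The valleys of that equation were studied in \cite{GY21,KKM22}. None of these works covers \eqref{eq:PAM} with its renormalized product. To our knowledge, even the exponent $2+d/2$ in Theorem~\ref{thm:tail} is new.

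\subsection{Proof Ideas}
Lowering the potential by $\mu$ on a ball of radius $R$ costs order $N$ and reduces $\log u$ by order $s$. To turn this into a proof, we must show that the roughness of $\xi$ cannot be used to lower $u$ more cheaply. Direct use of Jensen's or H\"older's inequality in the Feynman--Kac formula fails, because the renormalization constant diverges.

We use the solution itself to absorb the singularity. A time average $w$ of $u$ is continuous, and the Anderson Hamiltonian maps it to a continuous function. On a small cube, $w$ is therefore a nearly constant approximate ground state with positive probability. The existence of such a subsolution, or supersolution, is a monotone event. The FKG inequality shows that it can be imposed on all cubes at cost $O(R^d)=o(N)$. Combining local events by FKG was used in \cite{GY21} to bound the lower tail of the KPZ equation from below; here it enters both of our bounds.

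On the resulting good sets we prove two deterministic estimates. The first is a lower bound on $u$ after an arbitrary $L^2$ perturbation of the noise. It adapts Nash's logarithmic functional \cite{Nas58} to a bump moving along a classical path. As in Talagrand's method, Gaussian isoperimetry converts it into a tail bound, and here the constant is sharp. The second is an upper bound on $u$ after a smooth shift of the noise, proved with Davies' exponential weights \cite{Dav87}. A minimax theorem shows that the two constants agree. The second estimate also gives independent local events that force a valley. Theorem~\ref{thm:valleys} then follows by the covering and thickness arguments of \cite{KKX17}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:valleys} derives Theorem~\ref{thm:valleys} from the tail estimates, which are proved in Section~\ref{sec:tail}. Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}.

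\section{Preliminaries}\label{sec:prelim}

\subsection{Solution theory \& Gaussian inequalities}
Fix a smooth even probability density $j$ supported in the unit ball, and let $j_\delta=\delta^{-d}j(\cdot/\delta)$ for $\delta\le1$. For a smooth potential $U$ of at most linear growth, let
\[
u[U](t,x):=\mathbf E_x\exp\int_0^tU(B_\theta)\,d\theta ,
\]
where $B$ is Brownian motion. This is a smooth positive solution of $\partial_tv=\frac12\Delta v+Uv$ with $v(0,\cdot)=1$.

\begin{proposition}[Main theorems of \cite{HL15,HL18}]\label{prop:HL}
There are constants $c_\delta$ such that, with $U_\delta=U_\delta(\xi):=j_\delta*\xi-c_\delta$, the functions $u_\delta:=u[U_\delta]$ converge in probability as $\delta\to0$, uniformly on compact subsets of $(0,\infty)\times\R^d$. The limit $u$ is the solution of \eqref{eq:PAM}.
\end{proposition}

Those papers use $\Delta$ in place of $\frac12\Delta$, which is a linear change of variables. For $d=1$ the argument of \cite{HL15} applies with $c_\delta=0$. The limit is continuous, nonnegative and stationary in space. It attains its initial datum, so it is not identically zero. We need no other property of $u$.

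Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:gauss}
Let $G$ be a measurable set of realizations of $\xi$, and put $a=\Phi^{-1}(\P(G))$.
\begin{itemize}
\item[(i)] For $h\in L^2$, we have $\P(\xi+h\in G)\ge\Phi(a-\|h\|)$.
\item[(ii)] Outside an event of probability at most $1-\Phi(a+r)$, we can write $\xi=\xi'+h$ with $\xi'\in G$ and $\|h\|\le r$.
\item[(iii)] Let $O_1,O_2,\dots$ be sets of potentials, each defined by an open condition in the uniform norm on some compact set. If they are all increasing, or all decreasing, then $\P(U_\delta\in\bigcap_iO_i)\ge\prod_i\P(U_\delta\in O_i)$.
\end{itemize}
\end{proposition}

Part (i) follows from the Cameron--Martin formula and the Neyman--Pearson lemma. Part (ii) is Borell's inequality \cite{Bor75}. Part (iii) is Pitt's FKG inequality \cite{Pit82}, which applies because $U_\delta$ has nonnegative covariance. To pass from vectors to fields, approximate each indicator by the monotone Lipschitz functions $1\wedge n\,\mathrm{dist}(\cdot,O_i^c)$ and interpolate $U_\delta$ on a fine grid.

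\subsection{Heat kernel bounds \& comparison functions}
For a positive weight $\omega$, write $\mathcal L_\omega f=\frac1{2\omega}\operatorname{div}(\omega\nabla f)$. The next estimates are standard consequences of volume doubling and the Poincar\'e inequality; see \cite[Chapter~5]{SC02}.

\begin{proposition}\label{prop:heat}
Let $\omega$ be smooth with $\frac12\le\omega\le2$ on $B(x,2r)$. The following hold with constants depending only on $d$.
\begin{itemize}
\item[(i)] The transition density $k$ of the $\mathcal L_\omega$-diffusion killed on leaving $B(x,2r)$ satisfies $k_\theta(x,y)\le C\theta^{-d/2}$. Moreover, $k_{r^2}(x,y)\ge cr^{-d}$ for $|y-x|\le r$.
\item[(ii)] If $f\ge0$ and $\partial_\theta f\le\mathcal L_\omega f$ on $\mathcal Q=[t-r^2,t]\times B(x,r)$, then $f(t,x)\le Cr^{-1-d/2}\|f\|_{L^2(\mathcal Q)}$.
\end{itemize}
\end{proposition}

We use parameters $\eta\in(0,\frac1{100})$, $\ell\in(0,\frac1{10})$ and $M>0$. The letter $z$ always denotes a point of $\ell\Z^d$, and $Q_z:=z+[-3\ell,3\ell]^d$. Fix smooth functions $\beta_z$ supported in $z+[-\ell,\ell]^d$ with $\sum_z\beta_z^2=1$ and $|\nabla\beta_z|\le C/\ell$.

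\begin{definition}
We write $U\in\G_z^+$ if there is a smooth $w>0$ on $Q_z$ such that
\[
|\log w|<\eta\quad\text{and}\quad\tfrac12\Delta w+Uw>-Mw\qquad\text{on }Q_z .
\]
We write $U\in\G_z^-$ if the same holds with the second inequality replaced by $\frac12\Delta w+Uw<Mw$.
\end{definition}

Both conditions are open in $C(Q_z)$. The set $\G_z^+$ is increasing and $\G_z^-$ is decreasing.

\begin{lemma}\label{lem:good}
There is $p_0>0$ with the following property. For every $\eta$ and every sufficiently small $\ell$, there is $M$ such that $\P(U_\delta\in\G_z^+\cap\G_z^-)\ge p_0$ for all $z$ and all small $\delta$.
\end{lemma}

\begin{proof}
By stationarity we may take $z=0$. Choose $0<t_1<t_2$ such that $w:=\int_{t_1}^{t_2}u(\theta,\cdot)\,d\theta$ is not almost surely identically zero. Stationarity and continuity give $p_0:=\frac12\P(w(0)>0)>0$. If $\ell$ is small and $M$ is large, then by continuity the event
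\[
w>0,\qquad|\log(w/w(0))|<\eta,\qquad|u(t_2,\cdot)-u(t_1,\cdot)|<Mw\qquad\text{on }Q_0
\]
has probability greater than $p_0$. These conditions are open. For small $\delta$ they therefore hold with probability at least $p_0$ for $u_\delta$ and $w_\delta:=\int_{t_1}^{t_2}u_\delta(\theta,\cdot)\,d\theta$. Since
\[
\tfrac12\Delta w_\delta+U_\delta w_\delta=u_\delta(t_2,\cdot)-u_\delta(t_1,\cdot),
\]
the function $w_\delta/w_\delta(0)$ has the required properties.
\end{proof}

Let $\lambda_z(U)$ be the supremum of $\int(Uf^2-\frac12|\nabla f|^2)$ over $f\in H_0^1(Q_z)$ with $\|f\|=1$. It is increasing in $U$ and $1$-Lipschitz in the uniform norm.

\begin{lemma}\label{lem:eigen}
Let $\eta,\ell,M$ be as in Lemma~\ref{lem:good}. There are $C,c>0$ such that $\P(\lambda_z(U_\delta)\ge y)\le Ce^{-c\sqrt y}$ for all $y\ge0$, all $z$ and all small $\delta$.
\end{lemma}

\begin{proof}
Let $U\in\G_z^-$ with comparison function $w$, and let $g\in L^2$. Write $f=w\varphi$ with $\|f\|=1$. Integration by parts and the Gagliardo--Nirenberg inequality give
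\begin{align*}
\int\big((U+g)f^2-\tfrac12|\nabla f|^2\big)
&=\int\Big(\frac{\Delta w}{2w}+U+g\Big)f^2-\frac12\int w^2|\nabla\varphi|^2\\
&\le M+C\|g\|\,\|\nabla\varphi\|^{d/2}-\tfrac14\|\nabla\varphi\|^2 .
\end{align*}
Hence $\lambda_z(U+g)\le M+C\|g\|^{4/(4-d)}\le C'(1+\|g\|^4)$. Now apply Proposition~\ref{prop:gauss}(ii) with $G=\{U_\delta\in\G_z^-\}$, and use $\|j_\delta*h\|\le\|h\|$.
\end{proof}

\subsection{The dual problem}
For a probability measure $\Pi$ on paths $\gamma\in C([0,1],\R^d)$ with $\gamma(0)=0$, define its kinetic energy and mean occupation measure by
\[
K(\Pi):=\mathbf E_\Pi\int_0^1\tfrac12|\dot\gamma|^2d\sigma,\qquad
\langle f,\rho_\Pi\rangle:=\mathbf E_\Pi\int_0^1f(\gamma(\sigma))\,d\sigma .
\]
We have $\A(V)\le K(\Pi)+\langle V,\rho_\Pi\rangle$. We will also use the scaling relations
\begin{equation}\label{eq:scaling}
\A\big(\lambda V(\cdot/\sqrt\lambda)\big)=\lambda\A(V),\qquad\big\|\lambda V(\cdot/\sqrt\lambda)\big\|=\lambda^{1+d/4}\|V\| .
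\end{equation}

\begin{lemma}\label{lem:dual}
We have $0<\kappa_d<\infty$. Put $b_*:=\sqrt{2\kappa_d}=\|V_*\|$. There is a path measure $\Pi_*$, with kinetic energy $K_*$ and occupation density $\rho_*\in L^2$, such that
\[
K_*+b_*\|\rho_*\|=1,\qquad V_*=b_*\rho_*/\|\rho_*\| .
\]
\end{lemma}

\begin{proof}
If $V\ge1$ on $B(0,2)$, then $\A(V)\ge1$. Thus $\kappa_d<\infty$. Next let $\Pi$ be the law of $\gamma(\sigma)=a\sigma^{3/5}Z$, where $Z$ is uniform in the unit ball and $a$ is so small that $K(\Pi)\le\frac12$. Then $\|\rho_\Pi\|\le C\int_0^1\sigma^{-3d/10}d\sigma<\infty$. Every $V\in\mathcal C$ has $\|V\|\|\rho_\Pi\|\ge\frac12$, so $\kappa_d>0$.

Let $\mathcal B=\{V\in C_c^\infty:V\ge0,\ \|V\|\le b_*\}$. By \eqref{eq:scaling}, $\sup_{\mathcal B}\A=1$. The set $\mathcal P=\{\Pi:K(\Pi)\le2\}$ is convex and weakly compact. The function $K(\Pi)+\langle V,\rho_\Pi\rangle$ is affine in each variable, lower semicontinuous in $\Pi$, and continuous in $V$ for the uniform norm. For $V\in\mathcal B$, its minimum over $\mathcal P$ is $\A(V)$. Sion's minimax theorem \cite{Sio58} gives
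\[
1=\min_{\Pi\in\mathcal P}\sup_{V\in\mathcal B}\big(K(\Pi)+\langle V,\rho_\Pi\rangle\big)=\min_{\Pi\in\mathcal P}\big(K(\Pi)+b_*\|\rho_\Pi\|\big),
\]
where $\|\rho_\Pi\|=\infty$ if $\rho_\Pi$ has no density in $L^2$. Let $\Pi_*$ be a minimizer. Every $V\in\mathcal C$ satisfies $\langle V,\rho_*\rangle\ge1-K_*=b_*\|\rho_*\|$, and hence so does $V_*$. This is the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Macroscopic dimension}

\begin{definition}[\cite{BT92}]\label{def:dim}
Let $S_n=[-e^n,e^n)^d\setminus[-e^{n-1},e^{n-1})^d$. For $\mathcal E\subset\R^d$ and $q>0$, let $\nu_{n,q}(\mathcal E)$ be the infimum of $\sum_i(r_i/e^n)^q$ over all covers of $\mathcal E\cap S_n$ by axis-parallel cubes of sides $r_i\ge1$. Then
\[
\Dim[\mathcal E]:=\inf\Big\{q>0:\sum_{n\ge1}\nu_{n,q}(\mathcal E)<\infty\Big\}.
\]
\end{definition}

\section{Geometry of the Valleys}\label{sec:valleys}

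Besides Theorem~\ref{thm:tail}, we need to know that distant points form valleys almost independently. The following proposition is proved in Section~\ref{subsec:lower}.

\begin{proposition}\label{prop:indep}
Fix $t,\eps>0$. There are $s_0,C,c>0$ such that the following holds for $s\ge s_0$ and $\Lambda\ge st$. If $x_1,\dots,x_m$ have mutual distances at least $3\Lambda$, then
\[
\P\big(u(t,x_i)>e^{-s}\text{ for all }i\big)\le\exp\big(-me^{-(\kappa_d+\eps)N}\big)+Cme^{-c\Lambda}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:valleys}]
Put $\Theta=\kappa_dt^{d/2-2}\alpha^{2+d/2}$. On $S_n$ we have $n-1\le\log|x|\le n+1$. At depth $s=\alpha(n\pm1)^{2/(4+d)}$ we have $\kappa_dN=\Theta(n\pm1)$.

\smallskip
\noindent\emph{Step I: upper bounds.}
By Theorem~\ref{thm:tail}(a) and stationarity, a given unit cube meets $\V_t(\alpha)\cap S_n$ with probability at most $e^{-(\Theta-o(1))n}$. Covering by unit cubes gives
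\[
\E\,\nu_{n,q}(\V_t(\alpha))\le e^{(d-\Theta-q+o(1))n}.
\]
This is summable for $q>d-\Theta$, which proves the upper bound in (a). If $\Theta>d$, the Borel--Cantelli lemma shows that $\V_t(\alpha)$ is almost surely bounded.

\smallskip
\noindent\emph{Step II: lower bounds.}
Suppose $\Theta<d$. Fix $\zeta\in(\Theta/d,1)$ and put $q=d(1-\zeta)$. The shell $S_n$ contains between $ce^{nq}$ and $Ce^{nq}$ disjoint grid cubes of side $e^{n\zeta}$. In each of them choose $m=e^{(\zeta d-o(1))n}$ points with mutual distances at least $3n^2$. Apply Proposition~\ref{prop:indep} with $\Lambda=n^2$, $s=\alpha(n+1)^{2/(4+d)}$ and $\eps$ small. The probability that a given cube misses $\V_t(\alpha)$ is at most $\exp(-e^{cn})+Ce^{dn-cn^2}$. By the Borel--Cantelli lemma, for all large $n$ every one of these cubes meets $\V_t(\alpha)$.

Select one point of $\V_t(\alpha)$ in each cube. A cube of side $r\in[1,e^n]$ contains at most $C(1+re^{-n\zeta})^d\le C'r^q$ of the selected points. Hence $\nu_{n,q}(\V_t(\alpha))\ge c$ for all large $n$, and $\Dim[\V_t(\alpha)]\ge q$. Letting $\zeta\downarrow\Theta/d$ proves (a).

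For (b), note that $u(t,\cdot)$ is continuous and, by Theorem~\ref{thm:tail}(a), strictly positive. We have shown that $\V_t(\alpha)$ is bounded if $\Theta>d$ and meets every large shell if $\Theta<d$. The limit in (b) is therefore $-\alpha_*$, where $\alpha_*$ is the depth at which $\Theta=d$.
\end{proof}

\section{Lower Tail Estimates}\label{sec:tail}

Fix $t_0>0$ and assume $t\ge t_0$ and $\ell^2\le t_0$. All limits are taken as $\mu\to\infty$. They are uniform in $t$ and in small $\delta$, with the other parameters held fixed. From \eqref{eq:scales},
\[
R\to\infty,\qquad t=o(s),\qquad R^d=o(N),\qquad N=O(s^{7/2}).
\]
Theorem~\ref{thm:tail} rests on two deterministic propositions. We state them, deduce the tail estimates, and then prove them. Below, $h_\pm$ denote the positive and negative parts of $h$.

\begin{proposition}\label{prop:below}
Fix $\eps>0$. There are $\eta$ and $A$ such that the following holds for all small $\ell$, every $M$, and all large $\mu$. If $U\in\G_z^+$ for all $|z|\le AR$, and $\|h\|\le b_*+1$, then
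\[
\min_{x\in[-1,1]^d}\log u[U+j_\delta*h^R](t,x)\ge-s\big(K_*+\langle h_-,\rho_*\rangle+\eps\big).
\]
\end{proposition}

\begin{proposition}\label{prop:above}
Fix $V\in C_c^\infty$ with $V\ge0$ and $\A(V)>1$. There is $\eta$ such that the following holds for all small $\ell$, every $M$, and all large $\mu$. If $U\in\G_0^-$ and
\begin{equation}\label{eq:eigencond}
\lambda_z(U)<\frac{\eta\mu}4\Big(1+\frac{|z|^2}{R^2}\Big)
\end{equation}
for all $z$, then $u[U-j_\delta*V^R](t,0)\le e^{-s}$.
\end{proposition}

\subsection{The lower bound in Theorem~\ref{thm:tail}(a) and Proposition~\ref{prop:indep}}\label{subsec:lower}
Fix $\eps>0$. By \eqref{eq:scaling}, choose $V$ as in Proposition~\ref{prop:above} with $\frac12\|V\|^2<\kappa_d+\eps$. Choose $\eta,\ell,M$ so that both that proposition and Lemma~\ref{lem:good} apply.

For $R^2\le\Lambda\le\infty$, let $H_\Lambda$ be the set of noises for which $U_\delta\in\G_0^-$ and $U_\delta$ satisfies \eqref{eq:eigencond} for all $|z|\le\Lambda$. All these conditions are open and decreasing. Proposition~\ref{prop:gauss}(iii) and Lemma~\ref{lem:eigen} give
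\[
\P(H_\Lambda)\ge p_0\prod_z\Big(1-Ce^{-c\sqrt{\mu(1+|z|^2/R^2)}}\Big)\ge e^{-CR^d}=e^{-o(N)}.
\]
Thus $\Phi^{-1}(\P(H_\Lambda))\ge-o(\sqrt N)$. By Proposition~\ref{prop:gauss}(i), for large $\mu$,
\begin{equation}\label{eq:proxy}
\P(\xi+V^R\in H_\Lambda)\ge e^{-(\kappa_d+\eps)N}.
\end{equation}
We have $U_\delta(\xi)=U_\delta(\xi+V^R)-j_\delta*V^R$. When $\Lambda=\infty$, Proposition~\ref{prop:above} therefore gives $u_\delta(t,0)\le e^{-s}$ on the event in \eqref{eq:proxy}. This is a closed condition, so letting $\delta\to0$ yields
\[
\P(u(t,0)\le e^{-s})\ge e^{-(\kappa_d+\eps)N}.
\]

For Proposition~\ref{prop:indep}, fix $t$ and take $\Lambda$ finite. The event in \eqref{eq:proxy} depends only on the noise in $B(0,\Lambda+2)$. The function $V^R$ is supported in a ball of radius $O(R)$, so the shift does not affect \eqref{eq:eigencond} for $|z|>\Lambda$. Since $\mu/R^2=t^{-2}$, Lemma~\ref{lem:eigen} shows that one of these remaining conditions fails with probability at most
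\[
\sum_{|z|>\Lambda}Ce^{-c|z|/t}\le C'e^{-c'\Lambda}.
\]
The translates of the event in \eqref{eq:proxy} to $x_1,\dots,x_m$ are independent. This proves Proposition~\ref{prop:indep} for $u_\delta$. The event there is open, so the bound passes to the limit. \qed

\subsection{The upper bound in Theorem~\ref{thm:tail}(a), and part (b)}
Given $\eps\in(0,1)$, choose $\eta,A,\ell,M$ so that Proposition~\ref{prop:below} and Lemma~\ref{lem:good} apply. Let $G$ be the set of noises for which $U_\delta\in\G_z^+$ for all $|z|\le AR$. These conditions are open and increasing, so
\[
\P(G)\ge p_0^{C(AR/\ell)^d}=e^{-o(N)}.
\]
Fix $b\in(0,b_*+1]$. By Proposition~\ref{prop:gauss}(ii), outside an event of probability $\exp(-(\frac12b^2-o(1))N)$ we can write
\begin{equation}\label{eq:decomp}
\xi=\xi'+h^R,\qquad\xi'\in G,\qquad\|h\|\le b .
\end{equation}
In that case Proposition~\ref{prop:below} applies to $u_\delta=u[U_\delta(\xi')+j_\delta*h^R]$.

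For (a), take $b<b_*$. By Lemma~\ref{lem:dual}, we may choose $\eps$ with $K_*+b\|\rho_*\|+\eps<1-\eps$. Then
\[
\P\Big(\min_{[-1,1]^d}u_\delta(t,\cdot)<e^{-(1-\eps)s}\Big)\le\exp\big(-(\tfrac12b^2-o(1))N\big).
\]
The event is open, so the same bound holds for $u$. Letting $b\uparrow b_*$ completes the proof of (a).

For (b), take $b=b_*+\eps$ and replace $G$ by $G\cap\{|\hat\xi(\phi)|\le\eps\}$. This set still has probability $e^{-o(N)}$, because $\hat\xi(\phi)$ is a centred Gaussian of variance $\|\phi\|^2/N$. Suppose that \eqref{eq:decomp} holds and $u_\delta(t,0)<e^{-(1-\eps)s}$. Proposition~\ref{prop:below} forces $\langle h_-,\rho_*\rangle\ge b_*\|\rho_*\|-2\eps$. By Lemma~\ref{lem:dual}, this means $\langle h_-,V_*\rangle\ge b_*^2-C\eps$, with $C$ depending only on $d$. Therefore
\[
\|h_--V_*\|^2+\|h_+\|^2=\|h\|^2-2\langle h_-,V_*\rangle+b_*^2\le C\eps ,
\]
and so $|\hat\xi(\phi)+\langle V_*,\phi\rangle|\le\eps+C\sqrt\eps\|\phi\|$. Letting $\delta\to0$ gives
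\[
\P\Big(u(t,0)\le e^{-s},\ |\hat\xi(\phi)+\langle V_*,\phi\rangle|>\eps+C\sqrt\eps\|\phi\|\Big)\le\exp\big(-(\tfrac12(b_*+\eps)^2-o(1))N\big).
\]
By (a), the right side is negligible compared with $\P(u(t,0)\le e^{-s})$. Since $\eps$ is arbitrary, (b) follows. \qed

\subsection{Proof of Proposition~\ref{prop:below}}
In this proof $C$ depends only on $d$. Given $\eta$, choose $A$ so that $\Pi:=\Pi_*(\,\cdot\mid\sup|\gamma|\le A-1)$ satisfies $\Pi\le(1+\eta)\Pi_*$. Put
\[
v=u[U+j_\delta*h^R],\qquad g=j_\delta*(h_-)^R,\qquad\tau=s^{-8}.
\]
Then $g\ge0$ and $\|g\|\le C\sqrt N$, and the potential of $v$ is at least $U-g$.

For $|z|\le AR$, let $w_z$ be a comparison function for $U\in\G_z^+$. On $Q_z$ define $\omega_z=w_z^2$ and $f_z(\theta,\cdot)=\log(v(t-\theta,\cdot)/w_z)$. A direct computation gives
\begin{equation}\label{eq:fz}
-\partial_\theta f_z\ge\mathcal L_{\omega_z}f_z+\tfrac12|\nabla f_z|^2-M-g .
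\end{equation}

Fix $x\in[-1,1]^d$ and a path $\gamma$ of finite energy with $\gamma(0)=0$ and $\sup|\gamma|\le A-1$. Let $\chi$ be the probability density proportional to $(1-|\cdot|^2)_+^4$. For $\tau\le\theta\le t$, set
\[
y(\theta)=x+R\gamma\Big(\frac{\theta-\tau}t\Big),\qquad a(\theta)=\min(\sqrt\theta,\ell),\qquad\chi_\theta=a^{-d}\chi\Big(\frac{\cdot-y}a\Big).
\]
Call $z$ \emph{active} at time $\theta$ if $\beta_z(y(\theta))\ne0$. At most $2^d$ points are active. Each satisfies $|z|\le AR$, and $Q_z$ contains the support of $\chi_\theta$. For active $z$, put
\[
m_z=\frac{\omega_z\chi_\theta}{\int\omega_z\chi_\theta},\qquad F_z=\int m_zf_z,\qquad D_z^2=\int m_z|\nabla f_z|^2 .
\]
We average these by setting
\[
F=\sum_z\beta_z^2(y)F_z,\qquad D^2=\sum_z\beta_z^2(y)D_z^2 .
\]

\smallskip
\noindent\emph{Step I: a differential inequality for $F$.}
We have $e^{-4\eta}\le m_z/\chi_\theta\le e^{4\eta}$. The log-concave weight $\chi$ has bounded support and satisfies a Poincar\'e inequality. Consequently
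\begin{equation}\label{eq:poinc}
\int m_z(f_z-F_z)^2\le Ca^2D_z^2 .
\end{equation}
Also, $\int|\nabla\chi_\theta|^2/\chi_\theta$ and $\int|\partial_a\chi_\theta|^2/\chi_\theta$ are at most $C/a^2$. Integration by parts gives
\[
\int m_z\mathcal L_{\omega_z}f_z=-\frac12\int m_z\nabla\log\chi_\theta\cdot\nabla f_z\ge-\frac{CD_z}a .
\]
Since $m_z$ has total mass one at all times,
\[
\int f_z\,\partial_\theta m_z=\int(f_z-F_z)\frac{m_z}{\chi_\theta}\big(-\dot y\cdot\nabla\chi_\theta+\dot a\,\partial_a\chi_\theta\big).
\]
By \eqref{eq:poinc} and $|\dot a|\le1/a$, the term containing $\dot a$ is at most $CD_z/a$ in absolute value. In the other term, replacing $m_z/\chi_\theta$ by $1$ causes an error of at most $C\eta|\dot y|D_z$. What remains is $\dot y\cdot\int\chi_\theta\nabla f_z$, whose absolute value is at most $e^{2\eta}|\dot y|D_z$. Together with \eqref{eq:fz}, this gives
\begin{equation}\label{eq:Fz}
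-\dot F_z\ge\tfrac12D_z^2-\Big((1+C\eta)|\dot y|+\frac Ca\Big)D_z-M-e^{4\eta}\int\chi_\theta g .
\end{equation}

It remains to account for the change of cubes. Let $z'$ maximize $\beta_{z'}^2(y)$, so that $D_{z'}\le CD$. For active $z$, \eqref{eq:poinc} gives
\[
|F_z-F_{z'}|=\Big|\int(m_z-m_{z'})(f_{z'}-F_{z'})+\int m_z\log\frac{w_{z'}}{w_z}\Big|\le C\eta(aD+1).
\]
The derivatives $\frac d{d\theta}\beta_z^2(y)$ sum to zero, vanish for inactive $z$, and are bounded by $C|\dot y|/\ell$. As $a\le\ell$, we obtain
\[
\Big|\sum_zF_z\frac d{d\theta}\beta_z^2(y)\Big|\le C\eta|\dot y|D+C\eta|\dot y|^2+\frac C{a^2}.
\]
Now average \eqref{eq:Fz} with the weights $\beta_z^2(y)$, use $\sum_z\beta_z^2(y)D_z\le D$, and minimize over $D$. The result is
\[
-\dot F\ge-\Big(\frac12+C\eta\Big)|\dot y|^2-\frac C{\eta a^2}-M-e^{4\eta}\int\chi_\theta g .
\]
Since $v(0,\cdot)=1$, we have $F(t)\ge-\eta$. Moreover, $\int_\tau^ta^{-2}d\theta\le8\log s+t/\ell^2=o(s)$ and $Mt=o(s)$. Integrating, we find
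\begin{equation}\label{eq:Ftau}
F(\tau)\ge-(1+C\eta)\int_\tau^t\Big(\tfrac12|\dot y|^2+\int\chi_\theta g\Big)d\theta-o(s).
\end{equation}

\smallskip
\noindent\emph{Step II: from $F(\tau)$ to the value at $x$.}
Let $z$ be active at time $\tau$. Let $X$ be the $\mathcal L_{\omega_z}$-diffusion started at $x$ and killed on leaving $B(x,2\sqrt\tau)\subset Q_z$. The function $v/w_z$ is a supersolution of $\partial_\theta=\mathcal L_{\omega_z}-M-g$, so
\[
\frac{v(t,x)}{w_z(x)}\ge\mathbf E\Big[\exp\Big(f_z(\tau,X_\tau)-M\tau-\int_0^\tau g(X_\theta)\,d\theta\Big);\ X\text{ survives until }\tau\Big].
\]
Define $Y=m_z(X_\tau)/k_\tau(x,X_\tau)$ on survival and $Y=0$ otherwise, with $m_z$ taken at time $\tau$. Then $\mathbf EY=1$, and $Y\le C$ by Proposition~\ref{prop:heat}(i). Jensen's inequality under the measure with density $Y$ gives
\[
\log v(t,x)\ge F_z(\tau)-C-M\tau-C\int_0^\tau\langle k_\theta(x,\cdot),g\rangle\,d\theta .
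\]
Since $\|k_\theta(x,\cdot)\|\le C\theta^{-d/4}$, the last integral is at most $C\sqrt N\tau^{1/4}=o(1)$. Averaging over the active $z$ yields $\log v(t,x)\ge F(\tau)-C$ for large $\mu$.

\smallskip
\noindent\emph{Step III: averaging over paths.}
We integrate \eqref{eq:Ftau} with respect to $\Pi$. Since $R^2/t=s$, the kinetic term has mean at most $(1+\eta)sK_*$.

For $\theta\ge\ell^2$ the bump has constant width. A change of variables gives
\[
\mathbf E_\Pi\int_{\ell^2}^t\int\chi_\theta g\,d\theta\le(1+\eta)s\,\langle h_-,\tilde\rho\rangle ,
\]
where $\tilde\rho$ is the convolution of $\rho_*$ with a probability measure supported in $B(0,C/R)$. Translations are continuous in $L^2$, so $\|\tilde\rho-\rho_*\|=o(1)$, uniformly in $x$ and $\delta$.

For $\theta\le\ell^2$, we bound $\int\chi_\theta g$ by $C$ times the Hardy--Littlewood maximal function of $g$ at $y(\theta)$. Let $\rho_*^\ell$ be the mean occupation density of $\Pi_*$ during $[0,\ell^2/t_0]$. The maximal inequality in $L^2$ gives
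\[
\mathbf E_\Pi\int_\tau^{\ell^2}\int\chi_\theta g\,d\theta\le CtR^{-d/2}\|g\|\,\|\rho_*^\ell\|\le Cs\|\rho_*^\ell\| .
\]
The densities $\rho_*^\ell\le\rho_*$ decrease to zero as $\ell\downarrow0$, so $\|\rho_*^\ell\|\to0$. Altogether,
\[
\log v(t,x)\ge-s\big(K_*+\langle h_-,\rho_*\rangle+C\eta+C\|\rho_*^\ell\|+o(1)\big).
\]
Choosing first $\eta$ and then $\ell$ small proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:above}}
Put $\tilde U=U-j_\delta*V^R$ and $v=u[\tilde U]$.

\smallskip
\noindent\emph{Step I: a bound on the quadratic form.}
For compactly supported $f\in H^1$, use the localization identity
\[
|\nabla f|^2=\sum_z|\nabla(\beta_zf)|^2-f^2\sum_z|\nabla\beta_z|^2
\]
and apply \eqref{eq:eigencond} to each $\beta_zf$. The errors $C\ell^{-2}$ and $\|j_\delta*V^R-V^R\|_\infty\le\mu\|\nabla V\|_\infty/R$ are both $o(\mu)$. For large $\mu$ we obtain
\begin{equation}\label{eq:form}
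\int\big(\tilde Uf^2-\tfrac12|\nabla f|^2\big)\le\mu\int\Big(\eta\big(1+|x/R|^2\big)-V(x/R)\Big)f(x)^2dx .
\end{equation}

\smallskip
\noindent\emph{Step II: the weight.}
For $\sigma\in[0,1]$, let
\[
\Psi_0(\sigma,y)=\inf_{\gamma(0)=y}\int_0^\sigma\big(\tfrac12|\dot\gamma|^2+V(\gamma)\big).
\]
Translating paths and extending them by resting shows that $\Psi_0$ is Lipschitz. It satisfies $\Psi_0(0,\cdot)=0$ and $\Psi_0(1,0)=\A(V)$. Prepending a short straight segment to a path gives $\partial_\sigma\Psi_0+\frac12|\nabla\Psi_0|^2\le V$ at every point of differentiability. Set
\[
\Psi=(1-32\eta)\Psi_0-2\eta(1+\sigma)(1+|y|^2).
\]
By convexity, $|(1-32\eta)p+p'|^2\le(1-32\eta)|p|^2+|p'|^2/(32\eta)$. Here $p=\nabla\Psi_0$ and $|p'|\le8\eta|y|$, so
\begin{equation}\label{eq:HJ}
\partial_\sigma\Psi+\tfrac12|\nabla\Psi|^2\le V-\eta(1+|y|^2)\qquad\text{a.e.}
\end{equation}

\smallskip
\noindent\emph{Step III: the energy estimate.}
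Put $\psi(\theta,x)=s\Psi(\theta/t,x/R)$. Let $v_n$ be the solution with potential $\tilde U$ and initial value $1$ in $B(0,n)$, with zero boundary values. Then $v_n\uparrow v$. With $f=e^\psi v_n$,
\[
\frac12\frac d{d\theta}\|f\|^2=\int\big(\partial_\theta\psi+\tfrac12|\nabla\psi|^2\big)f^2+\int\big(\tilde Uf^2-\tfrac12|\nabla f|^2\big).
\]
Since $s/t=s^2/R^2=\mu$, the right side is nonpositive by \eqref{eq:form} and \eqref{eq:HJ}. Letting $n\to\infty$ gives, for $\theta\le t$,
\[
\int e^{2\psi(\theta,x)}v(\theta,x)^2dx\le\int e^{-4\eta|x|^2/t}dx=C(t/\eta)^{d/2}=e^{o(s)} .
\]
On $\mathcal Q=[t-\ell^2,t]\times B(0,\ell)$ we have
\[
\psi/s\ge(1-32\eta)\big(\A(V)-C_V(\ell^2/t_0+1/R)\big)-5\eta ,
\]
where $C_V$ depends only on $V$. Because $\A(V)>1$, this exceeds $1+c$ for some $c>0$ when $\eta$ and $\ell$ are small and $R$ is large. Hence $\|v\|_{L^2(\mathcal Q)}\le e^{-(1+c-o(1))s}$.

Finally, let $w$ be a comparison function for $U\in\G_0^-$. As $\tilde U\le U$, the function $e^{M(t-\theta)}v/w$ is a nonnegative subsolution of $\partial_\theta=\mathcal L_{w^2}$ on $\mathcal Q$. Proposition~\ref{prop:heat}(ii) gives $v(t,0)\le C_{\ell,M}\|v\|_{L^2(\mathcal Q)}$, which is at most $e^{-s}$ for large $\mu$. \qed

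\section{The Optimal Potential}\label{sec:explicit}

The optimal potential is radial, and a whole family of classical trajectories comes to rest in it exactly at time one. The next lemma turns this description into a criterion.

\begin{lemma}\label{lem:criterion}
Let $r:(0,\infty)\to[0,\infty)$ be bounded, continuous, nonincreasing, and strictly decreasing where it is positive, with $\int_0^\infty vr(v)^ddv<\infty$. Let $W\ge0$ be the radial function with $\{W>v\}=B(0,r(v))$. Put
\[
I(E):=E+\int_E^\infty\frac{r(v)\,dv}{\sqrt{2(v-E)}} .
\]
Suppose that there are $E_0>0$ and an integrable function $\nu\ge0$ on $(0,E_0)$ such that:
\begin{itemize}
\item[(i)] $I(E)\ge1$ for all $E>0$, with equality on $(0,E_0)$;
\item[(ii)] $vr(v)^{d-1}=\int_0^{v\wedge E_0}(v-E)^{-1/2}\nu(E)\,dE$ whenever $r(v)>0$.
\end{itemize}
Then $V_*=W$ and $\kappa_d=|B(0,1)|\int_0^\infty vr(v)^ddv$.
\end{lemma}

\begin{proof}
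We also write $W(\varrho)$ for the radial profile. By Tonelli's theorem,
\[
I(E)-E=\int_0^\infty\sqrt{2(W(\varrho)-E)_+}\,d\varrho=\int_E^\infty T(E')\,dE',\qquad
T(E):=\int_0^{r(E)}\frac{d\varrho}{\sqrt{2(W(\varrho)-E)}} .
\]
By monotone convergence, $I(0)=1$.

We first show that $W$ lies in the closure of $\mathcal C$. The function $W_n=W\wedge n$ is continuous with compact support. For a path $\gamma$ from the origin, put $E=W_n(\max|\gamma|)$. Along the path,
\[
\tfrac12|\dot\gamma|^2+W_n(\gamma)\ge E+|\dot\gamma|\sqrt{2(W_n(\gamma)-E)} .
\]
Its action is therefore at least $I(E)-\int_0^\infty\sqrt{2(W-n)_+}\,d\varrho$. By (i), $\A(W_n)\ge1-o(1)$ as $n\to\infty$. Mollifying $W_n$ and rescaling by \eqref{eq:scaling} gives elements of $\mathcal C$ that converge to $W$ in $L^2$.

Next, (i) gives $T(E)=1$ for almost every $E\in(0,E_0)$. For such $E$, the path that leaves the origin along a ray with speed $\sqrt{2(W-E)}$ reaches radius $r(E)$ at time one. Its action in the potential $W$ is $I(E)=1$. Choose the direction uniformly and choose $E$ with density proportional to $\nu$. Call the resulting path measure $\Pi$. By (ii), its occupation density at $x$ is proportional to
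\[
|x|^{1-d}\int_0^{W(x)\wedge E_0}\frac{\nu(E)\,dE}{\sqrt{W(x)-E}}=W(x).
\]
For $V\in\mathcal C$ we have $K(\Pi)+\langle V,\rho_\Pi\rangle\ge1=K(\Pi)+\langle W,\rho_\Pi\rangle$. Hence $\langle V,W\rangle\ge\|W\|^2$, and so $V_*=W$. The formula for $\kappa_d=\frac12\|W\|^2$ is the layer-cake representation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit} for $d=1$}
Take $r(v)=\frac{2\sqrt2}\pi\sqrt{(1-v)_+}$, $E_0=1$ and $\nu(E)=\frac2\pi\sqrt E$. The integral $\int_0^1\sqrt{y/(1-y)}\,dy=\frac\pi2$ gives both $I(E)=\max(1,E)$ and condition (ii). Thus $V_*=(1-\pi^2x^2/8)_+$ and
\[
\kappa_1=\frac{4\sqrt2}\pi\int_0^1v\sqrt{1-v}\,dv=\frac{16\sqrt2}{15\pi}.
\]

\subsection{Proof of Theorem~\ref{thm:explicit} for $d=2$}
Take $E_0=\frac23$ and the semicircular density $\nu(E)=\frac3{\sqrt2\,\pi}\sqrt{E(E_0-E)}$. Its total mass is $\sqrt2/12$ and its normalized mean is $\frac13$. Define $r$ by \eqref{eq:r2}, so that (ii) holds. For $v\le E_0$,
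\[
r(v)=\frac3{\sqrt2\,\pi}\int_0^1\sqrt{\frac y{1-y}}\sqrt{E_0-vy}\,dy ,
\]
which is strictly decreasing, with $r(0+)=\sqrt3/2$. For $v\ge E_0$, formula \eqref{eq:r2} is strictly decreasing and $r(v)\sim\frac{\sqrt2}{12}v^{-3/2}$ at infinity. Thus $r$ has the regularity required in Lemma~\ref{lem:criterion}.

To check (i), we use the elementary identity
\[
\int_{p^2\vee y^2}^\infty\frac{dv}{v\sqrt{(v-p^2)(v-y^2)}}=\frac1{py}\log\frac{p+y}{|p-y|},\qquad p,y>0,\ p\ne y .
\]
Put $a=\sqrt{E_0}$. Inserting \eqref{eq:r2} into $I$ and substituting $E=y^2$ gives $I(p^2)=p^2+J(p)/p$, where
\[
J(p)=-\frac3\pi\int_{-a}^ay\sqrt{a^2-y^2}\,\log|p-y|\,dy .
\]
We have $J(0)=0$. For $p>0$, the Hilbert transform of the semicircle is
\[
\mathrm{p.v.}\int_{-a}^a\frac{\sqrt{a^2-y^2}}{p-y}\,dy=\pi\Big(p-\sqrt{(p^2-a^2)_+}\Big).
\]
It follows that
\[
J'(p)=-3\Big(p^2-\frac{a^2}2-p\sqrt{(p^2-a^2)_+}\Big)=1-3p^2+3p\sqrt{(p^2-a^2)_+} .
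\]
Hence $J(p)\ge p-p^3$, with equality for $p\le a$. This is condition (i).

Finally, we use (ii), Tonelli's theorem and then (i) to compute
\[
\kappa_2=\pi\int_0^\infty vr(v)^2dv=\pi\sqrt2\int_0^{E_0}(1-E)\,\nu(E)\,dE=\pi\sqrt2\cdot\frac{\sqrt2}{12}\cdot\frac23=\frac\pi9 .
\]
This completes the proof of Theorem~\ref{thm:explicit}. \qed

\end{document}
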